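\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Prime Goldie algebras of quadratic growth are semiprimitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an arbitrary field. We prove that the Jacobson radical of a finitely generated prime Goldie $k$-algebra of quadratic growth is zero. It follows that finitely generated noetherian algebras of at most quadratic growth are Jacobson rings. The proof rests on a periodicity theorem, which turns certain modules of linear growth into representations by matrices over a skew polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Nullstellensatz for algebras that grow like the coordinate ring of an affine surface. Let $k$ be a field and let $A$ be a finitely generated $k$-algebra. A \emph{frame} of $A$ is a finite-dimensional generating subspace $V$ containing $1$. The algebra has \emph{quadratic growth} if $\dim(V^n)$ lies between two positive multiples of $n^2$ for all $n\ge 1$.

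Hilbert's Nullstellensatz says that a finitely generated commutative domain has zero Jacobson radical. Without commutativity, much depends on the field. If $k$ is uncountable, the radical of $A$ is nil by a theorem of Amitsur \cite{Am}. It therefore vanishes when $A$ is prime Goldie, and in particular when $A$ is prime noetherian or is a domain of finite Gelfand-Kirillov (GK) dimension.

Amitsur's theorem fails over countable fields, even for algebras of small growth. Smoktunowicz and Bartholdi \cite{SB} constructed prime Jacobson radical algebras of GK dimension two that are not nil, and Smoktunowicz and Young \cite{SY} constructed Jacobson radical algebras of quadratic growth. Gubarev \cite{Gu} has recently found finitely presented algebras whose radical is not nil. The known positive results over fields such as $\mathbb{Q}$ use extra structure, typically a polynomial identity \cite{Br} or a filtration with a well-behaved associated graded ring \cite{ASZ, Du}.

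Small asked whether a finitely generated prime noetherian algebra of GK dimension two, over any field, is primitive or satisfies a polynomial identity (PI); see \cite{BS, Mo}. Bell \cite{Be1} proved this for prime Goldie algebras of quadratic growth over uncountable fields, and Amitsur's theorem is one ingredient of his proof. A positive answer forces the radical to vanish. Bell and Smoktunowicz \cite[Section 3]{BS} suggested that over countable fields semiprimitivity would probably have to be added to Small's question as a hypothesis. Our main result shows that for quadratic growth it is automatic.

\begin{thm}\label{thm: main}
Let $k$ be any field and let $A$ be a finitely generated prime Goldie $k$-algebra of quadratic growth. Then the Jacobson radical of $A$ is zero.
\end{thm}

To our knowledge this was open even for noetherian domains. Recall that a ring is \emph{Jacobson} if each prime ideal is an intersection of primitive ideals.

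\begin{cor}\label{cor: null}
Let $k$ be any field.
\begin{enumerate}
\item A finitely generated noetherian $k$-algebra with $\dim(V^n)=O(n^2)$ is a Jacobson ring, and its Jacobson radical is nilpotent.
\item A finitely generated prime Goldie $k$-algebra of quadratic growth that is not artinian satisfies the Nullstellensatz: every factor ring has nil Jacobson radical, and every simple module has an algebraic endomorphism ring.
\end{enumerate}
\end{cor}

An algebra has \emph{bounded matrix images} if the PI degrees of its finite-dimensional simple factor rings are bounded.

\begin{cor}\label{cor: small}
Let $k$ be any field and let $A$ be a finitely generated prime Goldie $k$-algebra of quadratic growth. Then $A$ is primitive or is a subdirect product of finite-dimensional simple algebras. If $A$ has bounded matrix images, then $A$ is primitive or PI.
\end{cor}

We have not been able to remove the hypothesis on matrix images, so Small's question over countable fields is not completely settled here.

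We deduce Theorem \ref{thm: main} from a structure theorem. Artin and Stafford \cite{AS} showed that a graded domain of GK dimension two lies in a skew Laurent ring. We obtain a skew polynomial ring with no grading or filtration hypothesis on $A$, starting from a suitable module.

Write $A_F=A\otimes_kF$ for a field $F\supseteq k$, and call $F$ \emph{admissible} if $A_F$ is prime Goldie. Let $I$ be an ideal of $A$. By an \emph{$I$-adic module} we mean a nonzero finitely generated $A_F$-module $M$, with $F$ admissible, such that $M$ has at most linear growth, $\bigcap_n I^nM=0$, and no nonzero element of $M$ is killed by $I$.

\begin{thm}\label{thm: period}
Let $k$ be a countable field, let $A$ be a finitely generated prime Goldie $k$-algebra of quadratic growth, and let $I$ be an ideal of $A$. Suppose that there is an $I$-adic module $M$. Then there are a field $\Omega\supseteq k$, a $k$-automorphism $\gamma$ of $\Omega$, a free left module $L$ of finite rank over $\Lambda=\Omega[t;\gamma]$, and a $k$-algebra homomorphism
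$$A\longrightarrow {\rm End}_\Lambda(L)\cong M_e(\Omega[t;\gamma^{-1}])$$
such that $I^nL\neq 0$ for all $n$. The homomorphism is injective if every nonzero submodule of $M$ is faithful over $A$.
\end{thm}

The idea can be seen in the Jordan plane $A=\mathbb{Q}\{x,y\}/(yx-xy-x^2)$, with $I=xA$ and $M=A/Ay$. The element of least degree in $I^nM$ is $x^n$, which is killed by $y-nx$. These annihilators never repeat. As $n$ tends to infinity, however, they tend to the left ideal generated by $y-\lambda x$ with $\lambda$ transcendental. In the limit, consecutive annihilators are conjugate under $\lambda\mapsto\lambda+1$, and this is the automorphism $\gamma$.

In general we show that the Goldie condition leaves only countably many possible limits up to conjugacy. An argument in the spirit of Poincar\'e recurrence then shows that one of them occurs twice within a bounded distance. Repeating the segment between the two occurrences produces $L$.

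Section 2 contains the proof of Theorem \ref{thm: period}. In Section 3 we prove Theorem \ref{thm: main} and its corollaries, and in Section 4 we discuss what remains open.

\section{Periodicity}

In this section and the next, $A$ is a finitely generated prime Goldie $k$-algebra of quadratic growth, $V$ is a frame, and $v_n=\dim(V^n)$. Modules are left modules unless we say otherwise. In an $A_F$-module, spans and dimensions are taken over $F$. The field $k$ and the rational function field $k(\lambda)$ are admissible. We use freely the fact that essential left ideals, and hence nonzero ideals, of a prime Goldie ring contain regular elements \cite[Chapter 2]{MR}.

If an $A_F$-module $M$ is generated by a finite-dimensional subspace $U$, we put
$$e(M)=\limsup_{n\to\infty}\frac{\dim(V^nU)}{n}.$$
This does not depend on $U$. We say that $M$ has \emph{linear growth} if $e(M)<\infty$.

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$ and write $X^*$ for the corresponding ultrapower of $X$. The algebra $A_{F^*}$ is a subring of $(A_F)^*$, so $M^*$ is an $A_{F^*}$-module.

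\begin{lem}\label{lem: goldie}
Let $F$ be admissible.
\begin{enumerate}
\item The field $F^*$ is admissible.
\item If $y\in A_F$ is regular, then $A_F/A_Fy$ has linear growth.
\item If $U$ is a finite-dimensional subspace of an $A_F$-module and $\dim(V^nU)=o(n^2)$, then each element of $U$ is killed by a regular element of $A_F$. In particular, $A_FU$ has linear growth.
\end{enumerate}
\end{lem}

\begin{proof}
Write the Goldie quotient ring of $A_F$ as $M_d(D)$ with $D$ a division ring. By the Faith-Utumi theorem \cite[Theorem 3.2.6]{MR}, we can choose the matrix units $e_{ij}$ and a nonzero $\xi\in D$ so that $Y=\{\xi e_{ij}\}$ lies in $A_F$. If $aYb=0$, then $a=0$ or $b=0$. This implication passes to the ultrapower, so it holds in $A_{F^*}$, and $A_{F^*}$ is prime.

Suppose that $Y\subseteq V^cF$. For nonzero $b$ in $A_F$ or $A_{F^*}$, the map $a\mapsto (ayb)_{y\in Y}$ is injective, so
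\begin{equation}\label{eq: ideal}
\dim(V^{n+c}b)\ge v_n/d^2 .
\end{equation}
A direct sum of $r$ nonzero left ideals of $A_{F^*}$ therefore gives a constant $c'$ with $rv_n\le d^2v_{n+c'}$ for all $n$. Since $A$ does not have exponential growth, $r\le d^2$. The same holds on the right. Finally, $A_{F^*}$ has the ascending chain condition on annihilators because it is a subring of $M_d(D^*)$. This proves (1).

For (2), suppose that $y\in V^jF$, and let $f(n)$ be the dimension of the image of $V^nF$ in $A_F/A_Fy$. Then $f$ is nondecreasing and $f(i)\le v_i-v_{i-j}$. Summing over $n<i\le 2n$ gives $nf(n)\le jv_{2n}$, so $f(n)=O(n)$.

For (3), the inequality (\ref{eq: ideal}) shows that no nonzero left ideal embeds in $A_FU$. The annihilator of each element of $U$ is thus essential and contains a regular element. Now apply (2).
\end{proof}

Let $\tau(M)$ be the sum of the finite-dimensional submodules of $M$, and call $M$ \emph{locally finite} if $\tau(M)=M$. We need three elementary facts.

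First, since $A$ is finitely generated, a submodule of finite codimension in a finitely generated module is finitely generated. Hence an extension of locally finite modules is locally finite, and $\tau(M/\tau(M))=0$. Second, $\tau(M\otimes_FF')=\tau(M)\otimes_FF'$ for every field extension $F'/F$. Indeed, the coordinates of the elements of a finite-dimensional submodule of $M\otimes_FF'$, taken with respect to an $F$-basis of $F'$, span a finite-dimensional submodule of $M$. Third, $\tau(M)=0$ implies $\tau(M^*)=0$, by \L o\'s's theorem.

The next lemma is a standard count, of the kind used in \cite{Be2}.

\begin{lem}\label{lem: chain}
Let $M$ have linear growth and let $N_0\subseteq\cdots\subseteq N_r$ be submodules such that no factor $N_i/N_{i-1}$ is locally finite. Then $e(M)\ge r+e(M/N_r)$. If $N_0$ is finitely generated, then also $e(M)\ge r+e(N_0)$.
\end{lem}

\begin{proof}
Choose $m_i\in N_i$ whose image generates an infinite-dimensional submodule of $N_i/N_{i-1}$. The images of the spaces $V^nm_i$ in this factor increase strictly with $n$, so they have dimension greater than $n$. If $U$ generates $M$, then some $V^cU$ contains all the $m_i$ and any given finite subset of $N_0$. Both inequalities follow on filtering $V^{n+c}U$ by the $N_i$.
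\end{proof}

\begin{lem}\label{lem: test}
Let $F$ be admissible, let $M$ be a nonzero $A_F$-module with $\tau(M)=0$, and let $I$ be an ideal of $A$ that kills no nonzero element of $M$. Then some finite subset of $I$ kills no nonzero element of $M$.
\end{lem}

\begin{proof}
Suppose not. Let $z_0\in I$ be regular in $A$, and hence in $A_F$. Choose $m_i\in M$ and $z_i\in I$ inductively so that $z_0,\ldots,z_{i-1}$ kill $m_i$ and $z_im_i\neq 0$. Fix $r$, and for $0\le i\le r$ let $L_i$ be the annihilator in $A_F$ of $\{m_l: i<l\le r\}$. Then
$$A_Fz_0\subseteq L_0\subseteq L_1\subseteq\cdots\subseteq L_r .$$
The factor $L_i/L_{i-1}\cong L_im_i$ is a submodule of $M$ containing $z_im_i$, so it is not locally finite. By Lemma \ref{lem: chain}, $e(A_F/A_Fz_0)\ge r$ for every $r$. This contradicts Lemma \ref{lem: goldie}(2).
\end{proof}

We now make precise the limits described in the introduction. Assume that $k$ is countable. Fix $d\ge1$ and a $k$-basis $\epsilon_1,\epsilon_2,\ldots$ of $A^d$. A tuple $u=(u_1,\ldots,u_d)$ in an $A_F$-module defines a homomorphism $(a_1,\ldots,a_d)\mapsto\sum a_lu_l$ on $A_F^d$. Let $K$ be its kernel, and let $\Pi$ be the set of $i$ such that $\epsilon_i\in K+\sum_{l<i}F\epsilon_l$. Then $K$ has a unique basis of the form
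$$\epsilon_i-\sum_{l<i,\ l\notin\Pi}\lambda_{il}\epsilon_l\qquad(i\in\Pi).$$
Put $\lambda_{il}=0$ for all other pairs $(i,l)$. The \emph{type} of $u$ consists of $\Pi$ together with the set of polynomials over $k$ that vanish at the family $(\lambda_{il})$. It is unchanged by extension of scalars. A type is a subset of a fixed countable set, so we may view it as a point of the compact metrizable space $\{0,1\}^{\mathbb{N}}$.

\begin{lem}\label{lem: types}
Let $k$ be countable and let $M$ be an $A_F$-module.
\begin{enumerate}
\item The type of the tuple in $M^*$ represented by a sequence of $d$-tuples in $M$ is the $\omega$-limit of their types.
\item Suppose that $u,u'\in M^d$ have the same type. Then there are a field $\Omega\supseteq F$, a $k$-automorphism $\gamma$ of $\Omega$, and an $A$-linear, $\gamma$-semilinear bijection between the submodules of $M\otimes_F\Omega$ generated by $u$ and by $u'$, which sends each $u_l$ to $u'_l$.
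\item As $F$ ranges over all admissible fields, only countably many types arise from $d$-tuples that generate an $A_F$-module $N$ of linear growth with $\tau(N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Whether $i\in\Pi$, and the values $\lambda_{il}$, are determined by the linear relations among the images of $\epsilon_1,\ldots,\epsilon_i$. So (1) follows from \L o\'s's theorem.

In (2), let $K$ and $K'$ be the two kernels. The assignment $\lambda_{il}\mapsto\lambda'_{il}$ defines a $k$-isomorphism between two countable subfields of $F$. It extends to an automorphism $\gamma$ of an uncountable algebraically closed field $\Omega\supseteq F$. The map $1\otimes\gamma$ on $A^d\otimes_k\Omega$ carries $K\otimes_F\Omega$ onto $K'\otimes_F\Omega$, and it induces the required bijection.

For (3), write $N=A_F^d/K$. By Lemma \ref{lem: goldie}, $K$ contains a finitely generated submodule $K_0$ such that $A_F^d/K_0$ has linear growth. Choose $K_0$ so that $e(A_F^d/K_0)$ exceeds the infimum of its possible values by less than $1$. By Lemma \ref{lem: chain}, $K/K_0$ is then locally finite. As $\tau(N)=0$, we get $K/K_0=\tau(A_F^d/K_0)$.

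The generators of $K_0$ lie in $A_{F_0}^d$ for some finitely generated extension $F_0$ of $k$. Since $\tau$ commutes with extension of scalars, the type is determined by $F_0$ and this finite set of generators. Up to $k$-isomorphism there are only countably many such pairs.
\end{proof}

For $S\subseteq\mathbb{N}$, let
$$\delta(S)=\lim_{P\to\omega}\frac{|S\cap[1,P]|}{P}.$$
This is a finitely additive probability measure. The next lemma finds small subspaces of an $I$-adic module at a set of positions of positive density, together with segments joining them.

\begin{lem}\label{lem: segments}
Let $M$ be an $I$-adic module. Then $\tau(M)=0$. Moreover, there are an integer $d\ge1$, constants $c,\eta_0>0$, sets $G_1\supseteq G_2\supseteq\cdots$ of positive integers with $\delta(G_q)\ge\eta_0$, and $d$-dimensional subspaces $B_n\subseteq M$ for $n\in G_1$, with the following properties.
\begin{enumerate}
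\item Given $s\ge1$, if $q$ is large and $n\in G_q$, then $\dim(V^sB_n)\le cs^{3/2}$.
\item Given $p\ge1$, there is a constant $c_p$ such that, if $q$ is large and both $n$ and $n+p$ lie in $G_q$, then there is a subspace $E\subseteq M$ with
$$\dim E\le c_p,\qquad B_n\subseteq E,\qquad VE\subseteq E+B_{n+p}.$$
\end{enumerate}
\end{lem}

\begin{proof}
A finite-dimensional submodule of $M$ meets $I^bM$ trivially for large $b$. It is therefore killed by a power of $I$, and so it is zero. By Lemma \ref{lem: test}, there are $j\geq 1$ and a finite set $Z\subseteq I\cap V^j$ that kills no nonzero element of $M$.

Let $U$ be a finite-dimensional generating subspace of $M$. Put $M_a=V^aU$ for $a\ge0$ and $M_{-1}=0$, and choose $w$ with $\dim M_a\le w(a+1)$ for all $a$. Let $\alpha(b)$ be the least $a$ such that $M_a\cap I^bM\neq0$. Applying $Z$ to a nonzero element of this intersection shows inductively that $\alpha(b)$ is defined and that
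$$\alpha(b)\le\alpha(b+1)\le\alpha(b)+j .$$
Also $\alpha(b)\to\infty$, because $\bigcap_b I^bM=0$.

Let $0=a_1<a_2<\cdots$ be the values of $\alpha$. Put $N_n=I^bM$, where $b$ is least with $\alpha(b)=a_n$, and put $N_n=M$ for $n\le0$. The $N_n$ form a descending chain of submodules, and for $n\geq 1$ we have
$$N_n\cap M_{a_n-1}=0,\qquad N_n\cap M_{a_n}\neq0,\qquad a_{n+1}\le a_n+j .$$

Set $X(n,s)=N_n\cap M_{a_n+s}$. Then $VX(n,s)\subseteq X(n,s+1)$, and $X(n,s)$ embeds in $M_{a_n+s}/M_{a_n-1}$. Each integer lies in at most $s+1$ of the intervals $[a_n,a_n+s]$, so
$$\sum_{n\le P}\dim X(n,s)\le (s+1)\dim M_{a_P+s}\le (s+1)w(jP+s+1).$$
For $c_0>0$ and $l\geq 0$, the set of $n$ with $\dim X(n,2^l)>c_02^{3l/2}$ therefore has density at most $2wj\,2^{-l/2}/c_0$. Fix $c_0$ so large that the sum of these bounds over all $l$ is at most $1/4$.

Next, let $g(n,a)$ be the dimension of the image of $N_n\cap M_a$ in $M_a/M_{a-1}$. It is nonincreasing in $n$. Let $\nu(a)$ be the largest $n$ with $a_n\le a$, and define
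$$h_r(a)=g(\nu(a)-r,a),\qquad H(r)=\lim_{P\to\omega}\frac1P\sum_{a\le a_P}h_r(a).$$
Both are nondecreasing in $r$, and $H(r)\le wj$. Choose $r_0\ge1$ such that $H(r)<H(r_0)+1/4$ for all $r$, and put $R=jr_0$.

If $a=a_n+R$, then $n+r_0\le\nu(a)\le n+R$. Thus for every $q\geq 1$ we have
$$h_{r_0}(a)\le g(n,a)\le g(n-q,a)\le h_{R+q}(a).$$
Distinct $n$ give distinct $a$, and $a\le a_P$ when $n\le P-R$. It follows that the set of $n$ for which
\begin{equation}\label{eq: stable}
g(n-q,a_n+R)=g(n,a_n+R)
\end{equation}
fails has density at most $H(R+q)-H(r_0)<1/4$.

Let $G_q$ be the set of $n$ that satisfy (\ref{eq: stable}) and have $\dim X(n,2^l)\le c_02^{3l/2}$ for $0\le l\le q$. These sets decrease with $q$, and $\delta(G_q)\ge1/2$. Put $B_n=X(n,R)$. For large $q$, the positive integers $\dim B_n$ with $n\in G_q$ are bounded. We may therefore restrict to those $n$ for which $\dim B_n$ has one fixed value $d$, while keeping $\inf_q\delta(G_q)>0$. Property (1) holds because $V^sB_n\subseteq X(n,R+s)$.

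For (2), let $q\ge p$, put $a=a_{n+p}+R$, and take $E=N_n\cap M_{a-1}$. Then $B_n\subseteq E\subseteq X(n,jp+R)$, which bounds $\dim E$ when $q$ is large. Since $n+p\in G_q$, equation (\ref{eq: stable}) gives $g(n,a)=g(n+p,a)$. Hence
$$VE\subseteq N_n\cap M_a=(N_n\cap M_{a-1})+(N_{n+p}\cap M_a)=E+B_{n+p}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: period}]
Take $d$, $\eta_0$, $G_q$ and $B_n$ from Lemma \ref{lem: segments}. Choose an ordered basis of each $B_n$, and let $\sigma_n$ be its type. Let $T_q$ be the closure of $\{\sigma_n:n\in G_q\}$, and put $T=\bigcap_qT_q$.

We first show that $T$ is countable. A point of $T$ is the limit of a sequence $\sigma_{n_i}$ with $n_i\in G_i$. By Lemma \ref{lem: types}(1), it is the type of a tuple in $M^*$. The span $B$ of this tuple satisfies $\dim(V^sB)\le cs^{3/2}$ for all $s\geq 1$. By Lemma \ref{lem: goldie}, the field $F^*$ is admissible and $A_{F^*}B$ has linear growth. Also $\tau(M^*)=0$. So Lemma \ref{lem: types}(3) applies, and $T$ is countable.

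We claim that there are $\sigma\in T$ and $\eta>0$ such that
\begin{equation}\label{eq: atom}
\delta(\{n\in G_q:\sigma_n\in O\})\ge\eta
\end{equation}
for every $q$ and every neighbourhood $O$ of $\sigma$. Otherwise, enumerate $T$, and for its $i$-th point choose $q_i$ and an open neighbourhood $O_i$ for which this density is less than $2^{-i}\eta_0$. Finitely many of the $O_i$ cover $T$. By compactness they cover $T_q$ for all large $q$. This gives $\delta(G_q)<\eta_0$ for large $q$, a contradiction.

A set of density at least $\eta$ contains two elements at distance at most $1/\eta$. Apply this to the sets in (\ref{eq: atom}), letting $q$ increase and $O$ shrink to $\sigma$. We obtain a fixed $p\ge1$ and a sequence $(n_i)$ such that $n_i$ and $n_i+p$ lie in $G_i$, and both $\sigma_{n_i}$ and $\sigma_{n_i+p}$ converge to $\sigma$.

Now take ultraproducts of $B_{n_i}$, of $B_{n_i+p}$, and of the spaces $E$ given by Lemma \ref{lem: segments}(2). We get nonzero finite-dimensional subspaces $B$, $B'$ and $E$ of $M^*$ with
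$$B\subseteq E,\qquad VE\subseteq E+B',$$
where $B$ and $B'$ have bases of the same type. Take $\Omega$ and $\gamma$ from Lemma \ref{lem: types}(2), and put $\widetilde M=M^*\otimes_{F^*}\Omega$. We keep the names $B$, $B'$ and $E$ after extending scalars. There is then an $A$-linear, $\gamma$-semilinear bijection $\theta:A_\Omega B\to A_\Omega B'$ with $\theta(B)=B'$.

Let $\Lambda=\Omega[t;\gamma]$, so that $t\lambda=\gamma(\lambda)t$ for $\lambda\in\Omega$. The algebra $A$ acts on the second factor of $\Lambda\otimes_\Omega\widetilde M$, and this action commutes with $\Lambda$. The set
$$\{t\otimes v-1\otimes\theta(v):v\in A_\Omega B\}$$
is an $A$-stable $\Omega$-subspace. Let $W$ be the quotient of $\Lambda\otimes_\Omega\widetilde M$ by the $\Lambda$-submodule that it generates. A nonzero element $\sum_i t^i(t\otimes v_i-1\otimes\theta(v_i))$ of this submodule has positive degree in $t$. Hence $\widetilde M$ embeds in $W$.

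In $W$ we have $B'=tB$, so $VE\subseteq E+tE$. The finitely generated $\Lambda$-module $\Lambda E$ is therefore $A$-stable. Since $\Lambda$ is a principal left and right ideal domain, the torsion submodule of $\Lambda E$ is finite-dimensional over $\Omega$, and the quotient $L$ by it is free. The torsion submodule is $A$-stable, so it meets $\widetilde M$ trivially, because $\tau(\widetilde M)=0$. Thus the nonzero submodule $A_\Omega E$ of $\widetilde M$ embeds in $L$.

Finally, let $I'$ be any ideal of $A$ that kills no nonzero element of $M$. By Lemma \ref{lem: test}, some finite subset of $I'$ kills no nonzero element of $M$. The same finite set kills no nonzero element of $M^*$ or of $\widetilde M$. Hence $(I')^nL\neq0$ for all $n$. This applies to $I'=I$. If every nonzero submodule of $M$ is faithful over $A$, it applies to every nonzero ideal, and then $A$ acts faithfully on $L$.
\end{proof}

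\section{Semiprimitivity}

Let $J$ be the Jacobson radical of $A$. We use the following published results.
\begin{enumerate}
\item[(a)] The Jacobson radical of a finitely generated PI algebra over a field is nilpotent \cite{Br}. In particular, if $A$ acts linearly on a free module of finite rank over a commutative $k$-algebra, then $J$ acts nilpotently.
\item[(b)] A finitely generated algebra of GK dimension one is PI, and if it is semiprime then it is a finite module over its centre \cite{SSW}.
\item[(c)] A nil subring of a Goldie ring is nilpotent \cite{La}.
\end{enumerate}
By Lemma \ref{lem: goldie}(2), every proper factor ring of $A$ has GK dimension at most one, and is therefore PI.

We first show that the representations in Theorem \ref{thm: period} cannot detect the radical. The argument is a form of generic freeness, in the manner of Quillen \cite{Qu} and Duflo \cite{Du}.

\begin{lem}\label{lem: skew}
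Let $\Lambda=\Omega[t;\gamma]$, where $\gamma$ is a $k$-automorphism of a field $\Omega\supseteq k$. Let $L$ be a free left $\Lambda$-module of finite rank, and let $A\to{\rm End}_\Lambda(L)$ be a $k$-algebra homomorphism. Then $J^nL=0$ for some $n$.
\end{lem}

\begin{proof}
The ring ${\rm End}_\Lambda(L)$ is prime noetherian. By (c), it suffices to show that each $z\in J$ acts nilpotently. The space $L/tL$ is finite-dimensional over $\Omega$, so (a) gives $z^cL\subseteq tL$ for some $c$.

Make $L$ an $\Omega[x]$-module by letting $x$ act as $z$. Let $U_0$ be the $\Omega[x]$-submodule generated by a $\Lambda$-basis of $L$, and put
$$U_i=U_0+tU_0+\cdots+t^iU_0,\qquad Q_i=U_i/U_{i-1}\quad(i\ge1).$$
These are finitely generated $\Omega[x]$-modules, and $L=\bigcup_iU_i$. Multiplication by $t$ induces surjections $Q_i\to Q_{i+1}$, semilinear for the automorphism of $\Omega[x]$ that extends $\gamma$ and fixes $x$. Since $Q_1$ is noetherian, these maps are bijective for all $i\ge i_0$, say.

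Choose a nonzero $g\in\Omega[x]$ that kills the torsion of $Q_1,\ldots,Q_{i_0}$. There are infinitely many monic irreducible polynomials in $k[x]$, so one of them, say $f$, is coprime to $xg$ in $\Omega[x]$. Then $f$ acts injectively on $Q_1,\ldots,Q_{i_0}$. As $f$ is fixed by $\gamma$, it acts injectively on every $Q_i$, and hence on $L/U_0$.

Since $f(0)\neq0$ and $z\in J$, the element $f(z)$ is a unit of $A$. Thus $fL=L$, and so $fU_0=U_0$. It follows that $U_0$ is a torsion $\Omega[x]$-module, and hence is finite-dimensional over $\Omega$. For large $i$ we get $z^{ci}U_0\subseteq U_0\cap t^iL=0$. Since $U_0$ generates $L$ over $\Lambda$, we conclude that $z^{ci}L=0$.
\end{proof}

It remains to construct a module to which Theorem \ref{thm: period} applies. Some care is needed, because $J$ need not be finitely generated as a one-sided ideal.

\begin{lem}\label{lem: exist}
If $J\neq0$, then $A$ or $A^{\rm op}$ has a $J$-adic module.
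\end{lem}

\begin{proof}
Fix a regular element $z\in J$.

\smallskip
\noindent\emph{Case 1: for some $b\ge0$, the left module $J^b/J^{b+1}$ is locally finite.}
For $n\ge b$, the module $J^n/J^{n+1}$ is a sum of homomorphic images of $J^b/J^{b+1}$. Hence $J^b/J^n$ is locally finite for all $n\geq b$.

Let $M_1$ be the quotient of $A/Az^{b+1}$ by $\tau(A/Az^{b+1})$. If $m\in M_1$ is killed by $J^n$ with $n\geq b$, then $J^bm$ is an image of $J^b/J^n$, so $J^bm=0$. Consequently, no nonzero element of
$$M_2=M_1/\{m\in M_1:J^bm=0\}$$
is killed by $J$. By (a), $\tau(M_2)=0$.

We claim that $M_2\neq0$. Otherwise $J^bM_1=0$, so the module $Az^b/Az^{b+1}\cong A/Az$ is locally finite. Being cyclic, it has some finite dimension $r$. Right multiplication by $z$ then makes $\varprojlim_i A/Az^i$ a free $k[[x]]$-module of rank $r$, on which $A$ acts linearly from the left. By (a), some power $z^n$ acts as zero. Thus $z^n\in Az^{n+1}$. Cancelling $z^n$ gives $1\in Az\subseteq J$, which is absurd.

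Choose a nonzero cyclic submodule $M$ of $M_2$ such that $e(M)$ exceeds the infimum over all such submodules by less than $1$. By Lemma \ref{lem: chain}, every nonzero submodule of $M$ has finite codimension, and is therefore finitely generated. Each $J^nM$ is nonzero, so Nakayama's lemma shows that these submodules decrease strictly. Their intersection has infinite codimension and must be zero. Hence $M$ is a $J$-adic module, with $F=k$.

\smallskip
\noindent\emph{Case 2: none of the left modules $J^b/J^{b+1}$, $b\ge0$, is locally finite.}
Here $A/J$ is a semiprime algebra of GK dimension one. By (b), the Artin-Tate lemma and Noether normalization, there is an element $x\in A$ whose image in $A/J$ is central and transcendental, and such that $A/J$ is a finite $k[x]$-module. An element of an $A/J$-module that is killed by a nonzero polynomial in $x$ generates a finite-dimensional submodule. So no $J^b/J^{b+1}$ is torsion as a left $k[x]$-module.

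Put $F=k(\lambda)$ and $N=k(x)\otimes_{k[x]}A$. This is a cyclic right $A_F$-module, where $\lambda$ acts as $x$ on the first factor. Its generator is killed by the regular element $x-\lambda$, so $N$ has linear growth. Since localization is exact, $z$ acts injectively on $N$, and the submodules $NJ^b=k(x)\otimes_{k[x]}J^b$ decrease strictly. Let $C$ be their intersection.

The kernel of $z$ on $N/C$ embeds in $C/Cz$, by multiplication by $z$. We show that $C/Cz$ is finite-dimensional. Let $C_a=C\cap(1\otimes1)V^a$, and suppose that $z\in V^j$. The space $C/Cz$ is the increasing union of the images of the spaces $C_{a+j}/C_az$. These have dimension $\dim C_{a+j}-\dim C_a$. Since $\dim C_a=O(a)$, this difference is bounded along a subsequence, which proves the assertion.

Thus $z$ has finite-dimensional kernel on $N/C$. The nonzero submodules $NJ^b/C$ have zero intersection, so for large $b$ the element $z$ acts injectively on $NJ^b/C$. Any nonzero cyclic submodule of this module is a $J$-adic module for $A^{\rm op}$.
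\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $J\neq0$. Then $J$ contains a regular element and is not nil, so $k$ is countable by Amitsur's theorem \cite{Am}. The hypotheses are unchanged on replacing $A$ by $A^{\rm op}$. By Lemma \ref{lem: exist}, we may therefore assume that $A$ has a $J$-adic module. Theorem \ref{thm: period} gives a free $\Omega[t;\gamma]$-module $L$ of finite rank on which $A$ acts, with $J^nL\neq0$ for all $n$. This contradicts Lemma \ref{lem: skew}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: null}]
Let $R$ be a noetherian algebra as in (1), and let $P$ be a prime ideal. By the proof of Bergman's gap theorem \cite[Chapter 2]{KL}, either $R/P$ has quadratic growth or it has GK dimension at most one. In the first case $R/P$ is semiprimitive by Theorem \ref{thm: main}, and in the second by (a) and (b). So $R$ is Jacobson. Its Jacobson radical is then its prime radical, which is nilpotent.

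In (2), the assertion about factor rings follows from Theorem \ref{thm: main} and (a). Let $S=Am$ be a simple module. A prime Goldie ring that is not artinian has zero socle, so the annihilator of $m$ is essential. Thus $S$ has linear growth.

Suppose that $\phi\in{\rm End}_A(S)$ is transcendental over $k$, and choose $c\geq 1$ with $\phi(m)\in V^cm$. Then $\phi(V^nm)\subseteq V^{n+c}m$ for all $n$. If $S$ contains $r$ elements that are linearly independent over $k(\phi)$, it follows that $e(S)\ge r/c$. So $S$ is finite-dimensional over $k(\phi)$, and $A/{\rm ann}(S)$ is a finitely generated primitive PI algebra. Such an algebra is finite-dimensional over $k$ \cite[Section 13.10]{MR}. Then so is $S$, contradicting the choice of $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: small}]
If $P$ is a nonzero primitive ideal, then $A/P$ is a finitely generated primitive PI algebra, so it is simple and finite-dimensional. If $A$ is not primitive, Theorem \ref{thm: main} shows that these ideals have zero intersection. If the PI degrees of the algebras $A/P$ are bounded, then they satisfy a common standard identity, and so does $A$.
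\end{proof}

\section{Concluding remarks}

The Goldie hypothesis in Theorem \ref{thm: main} cannot be dropped. Smoktunowicz and Vishne \cite{SV} constructed a prime monomial algebra of quadratic growth with nonzero Jacobson radical. The essential use of the hypothesis in our proof is Lemma \ref{lem: types}(3). A single regular element in the annihilator already forces linear growth, and this is why each limit is determined by finitely much data.

The two halves of the proof of Theorem \ref{thm: main} use opposite assumptions on the field. Amitsur's argument needs uncountably many scalars, whereas ours needs countably many types. When $k$ is countable, the field $\Omega$ in Theorem \ref{thm: period} supplies the transcendental parameters that $k$ lacks.

By Corollary \ref{cor: small} and \cite{Be1}, a prime Goldie algebra of quadratic growth that is neither primitive nor PI must be defined over a countable field. All of its simple modules must be finite-dimensional, and their PI degrees must be unbounded. Small also asked whether a finitely generated prime algebra of GK dimension two can have unbounded matrix images. Bell and Smoktunowicz \cite{BS} gave a monomial example and noted that the noetherian case was open. Our method does not reach this situation. Lemma \ref{lem: segments} needs one finite set that moves each member of a chain of submodules into the next, and the large simple factors provide no such set.

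We leave two further questions. The first is whether Theorem \ref{thm: main} holds for prime Goldie algebras of GK dimension two that do not have quadratic growth. The second is whether a finitely generated simple artinian algebra can have quadratic growth; see \cite{GL} for recent work on finite generation of division algebras. A negative answer would remove the exception in Corollary \ref{cor: null}(2).

\begin{thebibliography}{SSW}

\bibitem[Am]{Am} S. A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. \textbf{7} (1956), 35--48.

\bibitem[ASZ]{ASZ} M. Artin, L. W. Small and J. J. Zhang, \emph{Generic flatness for strongly Noetherian algebras}, J. Algebra \textbf{221} (1999), 579--610.

\bibitem[AS]{AS} M. Artin and J. T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[Be1]{Be1} J. P. Bell, \emph{A dichotomy result for prime algebras of Gelfand-Kirillov dimension two}, arXiv:0911.4214.

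\bibitem[Be2]{Be2} J. P. Bell, \emph{Simple algebras of Gelfand-Kirillov dimension two}, Proc. Amer. Math. Soc. \textbf{137} (2009), 877--883.

\bibitem[BS]{BS} J. P. Bell and A. Smoktunowicz, \emph{The prime spectrum of algebras of quadratic growth}, arXiv:0704.2381.

\bibitem[Br]{Br} A. Braun, \emph{The nilpotency of the radical in a finitely generated P.I. ring}, J. Algebra \textbf{89} (1984), 375--396.

\bibitem[Du]{Du} M. Duflo, \emph{Certaines alg\`ebres de type fini sont des alg\`ebres de Jacobson}, J. Algebra \textbf{27} (1973), 358--365.

\bibitem[GL]{GL} K. R. Goodearl and E. S. Letzter, \emph{Skew fields not finitely generated as algebras}, arXiv:2604.18480.

\bibitem[Gu]{Gu} V. Gubarev, \emph{New results on nil rings}, arXiv:2610.34463.

\bibitem[KL]{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov dimension}, revised edition, Amer. Math. Soc., 2000.

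\bibitem[La]{La} C. Lanski, \emph{Nil subrings of Goldie rings are nilpotent}, Canad. J. Math. \textbf{21} (1969), 904--907.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem[Mo]{Mo} V. Moskowicz, \emph{Prime affine algebras of GK dimension two which are almost PI algebras}, arXiv:1102.1416.

\bibitem[Qu]{Qu} D. Quillen, \emph{On the endomorphism ring of a simple module over an enveloping algebra}, Proc. Amer. Math. Soc. \textbf{21} (1969), 171--172.

\bibitem[SSW]{SSW} L. W. Small, J. T. Stafford and R. B. Warfield, Jr., \emph{Affine algebras of Gelfand-Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

\bibitem[SB]{SB} A. Smoktunowicz and L. Bartholdi, \emph{On a conjecture of Goodearl: Jacobson radical non-nil algebras of Gelfand-Kirillov dimension 2}, arXiv:1102.2697.

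\bibitem[SV]{SV} A. Smoktunowicz and U. Vishne, \emph{An affine prime non-semiprimitive monomial algebra with quadratic growth}, Adv. in Appl. Math. \textbf{37} (2006), 511--513.

\bibitem[SY]{SY} A. Smoktunowicz and A. A. Young, \emph{Jacobson radical algebras with quadratic growth}, Glasgow Math. J. \textbf{55A} (2013), 135--147.

\end{thebibliography}

\end{document}
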